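# High-order finite elements on hybrid meshes: orthonormal bases, exactness and explicit time stepping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct conforming finite elements of every order for $H^1$, $H(\mathrm{curl})$, $H(\mathrm{div})$ and $L^2$, on meshes of tetrahedra, prisms, hexahedra and pyramids, whose mass matrices are exactly the identity. No quadrature is involved, the cells may be curved, and the coefficients may be anisotropic. The spaces form a subcomplex of the de Rham complex. They arise from the standard spaces of order $k$ by adding $O(k^2)$ interior functions per cell. They give explicit Galerkin schemes for Maxwell's equations with a time step of order $h/k^2$. Neither exponent can be improved in general.

*Keywords:* conforming finite elements; hybrid mesh; pyramid; diagonal mass matrix; commuting diagram.

## 1. Introduction

Edge and face elements in the style of Nédélec (1980) exist at every order on tetrahedra, prisms and hexahedra. Nigam & Phillips (2012a,b) supplied matching elements on the pyramid, so the whole de Rham complex can be discretised on a hybrid mesh. A principal use of such meshes is wave propagation, and here conforming elements have a serious drawback. Their mass matrices are not diagonal, so each step of an explicit time integrator requires a global solve. The scheme of Yee (1966) avoids this cost, but it has low order and needs an orthogonal grid.

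Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with a conforming mesh. Each cell $K$ is the image of a reference tetrahedron, prism, cube or pyramid $\hat K$ under a bi-Lipschitz map $F_K$. On a shared face or edge, two such parametrisations differ by an affine map. We treat the elements of $H^1$, $H(\mathrm{curl})$, $H(\mathrm{div})$ and $L^2$ as $s$-forms, $s=0,1,2,3$. We write $d$ for the gradient, curl or divergence, and $\operatorname{tr}$ for the trace of a form.

For each $s$ we are given an inner product $\langle u,v\rangle=\int_\Omega \alpha^s u\cdot v$, with norm $\|\cdot\|_\alpha$. The weight $\alpha^s$ is symmetric and measurable. We assume that there are numbers $a_{K,s}>0$ and $\kappa\ge1$ such that

$$a_{K,s}\|F_K^*u\|^2_{L^2(\hat K)}\le \|u\|^2_{\alpha,K}\le\kappa\,a_{K,s}\|F_K^*u\|^2_{L^2(\hat K)}\qquad\text{for all }u. \tag{1.1}$$

Thus $\kappa$ measures shape regularity and the contrast of the coefficients within one cell. Jumps between cells are unrestricted. Put $h_{K,s}=(a_{K,s}/a_{K,s+1})^{1/2}$. For unit weights on a shape-regular mesh, this is comparable to the diameter of $K$.

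We call the vertices, edges, faces and cells of the mesh its *entities*. A *bubble* is a form supported in one cell, with zero trace on the boundary of that cell. A basis is *geometric* if each member is assigned to an entity $f$ in such a way that:

- the member has zero trace on every entity not containing $f$;
- the members assigned to $f$ have linearly independent traces on $f$.

The usual finite element bases are geometric. Let $\mathcal V^s$ be the standard conforming spaces of order $k\geq1$, recalled in Section 2. We look for spaces $\mathcal X^s$ with four properties.

**P1) Compatibility.** $\mathcal X^s$ is obtained from $\mathcal V^s$ by adding bubbles. In particular it approximates at least as well as $\mathcal V^s$ and has the same traces on faces.

**P2) Orthonormality.** $\mathcal X^s$ has a geometric basis that is orthonormal for $\langle\cdot,\cdot\rangle$.

**P3) Stability.** $\mathcal X^0\to\mathcal X^1\to\mathcal X^2\to\mathcal X^3$ is a complex with the same cohomology as $\mathcal V$. Every commuting projection onto $\mathcal V$ induces one onto $\mathcal X$.

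**P4) Efficiency.** Only $O(k^2)$ bubbles are added per cell, and for $s\le2$

$$\|du\|_{\alpha,K}\le C\,k^2h_{K,s}^{-1}\,\|u\|_{\alpha,K},\qquad u\in\mathcal X^s. \tag{1.2}$$

The usual substitute for **P2** is mass lumping. On hexahedra, tensor-product quadrature gives diagonal or block-diagonal matrices at every order; see Cohen & Monk (1998) and Ambartsumyan et al. (2019). On simplices, lumped elements have been found one order at a time, by adding bubbles and solving for a quadrature rule. Examples are the triangles of Cohen et al. (2001) and the tetrahedra of Geevers et al. (2018), which reach degree four. Lumped tetrahedral edge elements were proposed by Elmkies & Joly (1997), and a second-order method was analysed by Egger & Radu (2021). Lee & Winther (2018) treat the whole complex at lowest order. The nodal pyramids of Bergot et al. (2010) retain a non-diagonal mass matrix.

Explicit methods of arbitrary order do exist if one uses broken spaces. This is the route of discontinuous Galerkin methods, of Campos Pinto & Sonnendrücker (2016), and of the dual cell method of Codecasa et al. (2026).

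Exactly orthogonal local bases have been studied in wavelet theory. Donovan, Geronimo & Hardin (1996, 2000) obtained them for continuous scalar functions on the line and on planar triangulations. They add interior functions that cancel the inner products between neighbours, and we use the same idea. We know of no earlier construction with **P2** for $H(\mathrm{curl})$ or $H(\mathrm{div})$ on general meshes, or with bounds uniform in the order.

We first show that enrichment is unavoidable. For a finite-dimensional space $U$ of forms on one cell, let $E_Ug$ be the member of $U$ of least norm $\|\cdot\|_\alpha$ with trace $g$. It is characterised by being orthogonal to the bubbles in $U$. Set

$$S_U(g,g')=\langle E_Ug,E_Ug'\rangle. \tag{1.3}$$

**Theorem 1.1.** *Consider a Cartesian mesh of cubes with unit weights. If a space $\mathcal X^2$ satisfies **P1** and **P2**, then at least $k^2$ bubbles have been added in every cell.*

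*Proof.* Let $V\subset X$ be the two local spaces on a cube $K$, and let $n=\dim X-\dim V$. For 2-forms, basis functions are assigned only to faces and cells, and those assigned to $K$ span the bubbles of $X$. By **P2**, the face functions restrict on $K$ to minimal extensions of their traces. Two opposite faces of $K$ lie in no other common cell. Hence the block of $S_X$ that couples them vanishes.

The extension $E_Xg$ is $E_Vg$ minus its orthogonal projection onto an $n$-dimensional space. So $S_V-S_X$ has rank at most $n$.

The components of a field in $V$ decouple, and the relevant component lies in $P^k\otimes Q^{k-1,k-1}$. The coupling block of $S_V$ is therefore the mass matrix of $Q^{k-1,k-1}$, of rank $k^2$, multiplied by the off-diagonal entry of the matrix (1.3) for $P^k(0,1)$. That $2\times2$ matrix is the inverse of the matrix of endpoint values of the Legendre reproducing kernel. The off-diagonal value of the kernel is $\sum_{j\le k}(-1)^j(2j+1)=(-1)^k(k+1)\neq0$. Hence $n\ge k^2$. ∎

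Our main result is that an enrichment of this size always suffices.

**Theorem 1.2.** *For every mesh and set of weights satisfying (1.1), and every $k\ge1$, there are spaces $\mathcal X^s$, $s=0,1,2,3$, with properties **P1–P4**. On the reference tetrahedron, prism and cube their shape functions are polynomial forms of degree at most $Nk$. On the reference pyramid they are polynomial forms of degree at most $Nk$ in the coordinates $\xi,\eta,\zeta$ and the function $\xi\eta/(1-\zeta)$.*

*The number of added bubbles per cell is at most an absolute constant times $k^2$. The constants $N$ and $C$ depend only on $\kappa$. The same statements hold with homogeneous boundary conditions.*

The proof rests on the form (1.3). Adding bubbles lowers it, and we show that any suitably bracketed smaller form can be attained exactly. We aim for one that is block diagonal with respect to the entities. Sharp trace and extension estimates then show that this requires raising the degree only by a fixed factor.

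The remaining sections are:

- **Section 2.** *The reference elements: some preliminaries*
- **Section 3.** *The trace spaces $T_f$ and their stability*
- **Section 4.** *The approximation spaces $X^s$ on a cell*
- **Section 5.** *The orthonormal basis*
- **Section 6.** *Interpolation and exact sequence property*
- **Section 7.** *Approximation and explicit time stepping*
- **Section 8.** *Conclusion*

## 2. The reference elements: some preliminaries

In this section $\|\cdot\|$ is the unweighted $L^2$ norm on a reference cell, and $\|\cdot\|_\partial$ is the $L^2$ norm on its boundary. Here and in Section 3, $A\lesssim B$ means $A\le CB$ with an absolute constant $C$.

### 2.1 The standard spaces

On the tetrahedron, $V^s$ is the space $P_k^-\Lambda^s$ of Arnold, Falk & Winther (2006). On the prism and the cube it is the corresponding tensor-product space. On a square, the tensor-product spaces are

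$$Q_j^-\Lambda^0=Q^{j,j},\qquad Q_j^-\Lambda^1=Q^{j-1,j}dx+Q^{j,j-1}dy,\qquad Q_j^-\Lambda^2=Q^{j-1,j-1}dx\wedge dy,$$

where $Q^{a,b}$ denotes polynomials of degree at most $a$ in $x$ and $b$ in $y$.

The reference pyramid is $\{\xi,\eta,\zeta\ge0,\ \xi\le1-\zeta,\ \eta\le1-\zeta\}$. Put

$$t=1-\zeta,\qquad x=\xi/t,\qquad y=\eta/t,\qquad \rho=\xi\eta/t .$$

Then $(x,y,t)$ ranges over the unit cube and the volume element is $t^2\,dx\,dy\,dt$. We use the reduced pyramidal spaces of Nigam & Phillips (2012b), written as

$$V^s=\mathcal H^s+d\mathcal H^{s-1},\qquad \mathcal H^s=\bigoplus_{j=0}^k t^{j+s}Q_j^-\Lambda^s,\qquad \mathcal H^{-1}=\mathcal H^3=0. \tag{2.1}$$

We need two known facts, valid on all four cells (Monk, 2003; Arnold et al., 2006; Nigam & Phillips, 2012b).

**(S1)** The sequence $\mathbb R\to V^0\to V^1\to V^2\to V^3\to0$ is exact, and $V^s$ contains the polynomial forms of degree $k-1$.

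**(S2)** The trace space $T^s=\operatorname{tr}V^s$ consists of all boundary data that lie in $P_k^-\Lambda^s$ on triangular faces, lie in $Q_k^-\Lambda^s$ on square faces, and agree on shared edges and vertices.

On the pyramid, (S2) can also be read off from (2.1). The same formula over an interval gives $P_k^-\Lambda^s$ on a triangle. Lateral data can therefore be matched separately for each $j$, and what is left on the base is matched by the term $j=k$ of $\mathcal H^s$.

We set $T^{-1}=T^3=0$. Note that $\dim T^s\lesssim k^2$. The global space $\mathcal V^s$ consists of the forms with matching traces whose pullbacks lie in $V^s$.

### 2.2 Polynomials on an interval

We use without comment the classical Markov and trace inequalities for polynomials of degree $m$ on a fixed convex polytope, whose constants are $O(m^2)$ and $O(m)$ in $L^2$. We also use the Markov inequality on $(0,1)$ with weight $t^2$. See Bernardi & Maday (1997).

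**Lemma 2.1.** *If $q$ is a polynomial of degree at most $n$ and $\beta\ge1$, then*

$$\int_0^1t^{\beta-1}q^2\,dt\le\Big(\frac{2n+\beta+1}{\beta}\Big)^2\int_0^1t^\beta q^2\,dt .$$

*Proof.* Let $A=\int t^{\beta-1}(1-t)q^2$ and $B=\int t^\beta q^2$. The Jacobi differential equation gives $\int t^{\beta+1}(1-t)(q')^2\le\nu B$, with $\nu=n(n+\beta+1)$. Integrating the derivative of $t^\beta(1-t)q^2$, we find

$$\beta A\le B+2(\nu AB)^{1/2}\le B+\tfrac12\beta A+2\nu B/\beta .$$

Thus $A+B\le(\beta^2+2\beta+4\nu)B/\beta^2$, which implies the claim. ∎

We shall localise with the Jackson kernel

$$\chi_m(\sin^2\theta)=\Big(\frac{\sin m\theta}{m\sin\theta}\Big)^4 .$$

This is a polynomial of degree $2m-2$, with $\chi_m(0)=1$ and $0\le\chi_m(t)\le\min\{1,(m^2t)^{-2}\}$ on $[0,1]$. Hence

$$\int_0^1t^i\chi_m^2\,dt\lesssim m^{-2-2i},\qquad i=0,1,2. \tag{2.2}$$

For $j\ge1$ put $\psi_j(t)=t\,\chi_{\lceil j/2\rceil}(1-t)$. This polynomial has degree at most $j$, and $\psi_j(0)=0$, $\psi_j(1)=1$.

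### 2.3 The underlying spaces

The new shape functions will come from a larger family that is closed under multiplication. Let $\lambda_v$ be the lowest-order $H^1$ shape function of the vertex $v$. These functions are nonnegative and Lipschitz, they reproduce affine functions, and $\lambda_v$ vanishes on the faces not containing $v$. On the pyramid they are

$$t(1-x)(1-y),\quad tx(1-y),\quad txy,\quad t(1-x)y,\quad\zeta,$$

and they have the same span as $1,\xi,\eta,\zeta,\rho$.

**Definition 2.2.** For $m\ge1$, let $\mathcal M^s_m$ be the span of the forms $p(\lambda)\,d\lambda_{v_1}\wedge\dots\wedge d\lambda_{v_s}$, where $p$ is a polynomial of degree at most $m$.

Clearly $d\mathcal M_m^s\subset\mathcal M_m^{s+1}$, and $\mathcal M^s_m$ contains all polynomial forms of degree $m$. Traces on faces are polynomial forms of degree at most $4m$. On the tetrahedron, prism and cube, the members of $\mathcal M^s_m$ are polynomial forms of degree $O(m)$.

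On the pyramid, $d\rho=y\,d\xi+x\,d\eta-xy\,dt$, and $d\rho$ occurs at most once in a wedge product. So the Cartesian coefficients of a member of $\mathcal M_m^s$ lie in

$$\mathcal A_m=\operatorname{span}\{x^ay^bt^c:\ 0\le c\le m,\ 0\le a,b\le c+1\}\subset H^1 .$$

In all cases $\dim\mathcal M^s_m\lesssim m^3$.

**Lemma 2.3.** $V^s\subset\mathcal M_k^s$.

*Proof.* Only the pyramid needs an argument. The space $t^cQ^{c,c}$ is spanned by products of $c$ of the functions $t,\xi,\eta,\rho$. This settles $\mathcal H^0$. It also reduces $\mathcal H^1$ and $\mathcal H^2$ to the forms

$$t^2dx=t\,d\xi-\xi\,dt,\qquad 2t^2y\,dx=t\,d\rho-\rho\,dt+\eta\,d\xi-\xi\,d\eta,$$

$$t^3dx\wedge dy=t\,d\xi\wedge d\eta-\xi\,dt\wedge d\eta-\eta\,d\xi\wedge dt,$$

and their images under $x\leftrightarrow y$. All of these have coefficients of degree one. ∎

### 2.4 Inverse inequalities

Chan & Warburton (2015) proved trace inequalities for the scalar pyramidal space. We need a version for the larger spaces above.

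**Lemma 2.4.** *For $u\in\mathcal M_m^s$ we have $\|du\|\lesssim m^2\|u\|$ and $\|\operatorname{tr}u\|_\partial\lesssim m\|u\|$.*

*Proof.* We have $\|u\|_\partial^2\lesssim\|u\|\,\|u\|_{H^1}$. So it suffices to prove $\|\nabla u\|\lesssim m^2\|u\|$ for each Cartesian coefficient. This is classical except on the pyramid.

Let $u\in\mathcal A_m$. In the coordinates $(x,y,t)$,

$$|\nabla u|\lesssim|\partial_tu|+t^{-1}|\partial_xu|+t^{-1}|\partial_yu| .$$

The first term is controlled by the Markov inequality with weight $t^2$.

For the second, expand $u=\sum_aL_a(x)u_a(y,t)$ in orthonormal Legendre polynomials on $(0,1)$. For $a\ge1$, the coefficient $u_a$ is divisible by $t^{a-1}$ and has degree at most $m$ in $t$. Lemma 2.1, with $\beta=2a-1$ and then $\beta=2a$, gives

$$\|u_a/t\|\lesssim(m/a)^2\|u_a\| .$$

Since $|\int_0^1 L_a'L_b'|\lesssim\sqrt{ab}\,\min(a,b)^2$, we obtain

$$\|t^{-1}\partial_xu\|^2\lesssim m^4\sum_{a,b\ge1}\frac{\sqrt{ab}}{\max(a,b)^2}\|u_a\|\,\|u_b\|\lesssim m^4\|u\|^2 .$$

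The last step is Schur's test with the weights $a^{-1/2}$, using $\sum_b\max(a,b)^{-2}\le2/a$. The third term is symmetric to the second. ∎

### 2.5 Extension of traces

The trace inequality can be reversed if the degree is allowed to grow by a fixed factor.

**Lemma 2.5.** *There is an absolute integer constant $C_0$ with the following property. For $s\le2$ and $u\in\mathcal M_m^s$, there is $w\in\mathcal M^s_{C_0m}$ with*

$$\operatorname{tr}w=\operatorname{tr}u,\qquad \|w\|\lesssim m^{-1}\|\operatorname{tr}u\|_\partial .$$

*Proof.* Fix a face $F$ and let $g$ be the trace of $u$ on $F$. Define

$$\ell=\sum_{v\notin F}\lambda_v,\qquad\sigma=1-\ell,\qquad\pi=\frac1\sigma\sum_{v\in F}\lambda_v\,v,\qquad \mathcal E_Fu=\chi_m(\ell)\,\sigma^{4m+4}\,\pi^*g .$$

The map $\pi$ takes values in $F$ and is the identity on $F$. The power of $\sigma$ clears all denominators, so $\mathcal E_Fu\in\mathcal M_{8m}^s$. Its trace on $F$ is $g$. Since $|D\pi|\lesssim1/\sigma$,

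$$|\mathcal E_Fu|\lesssim\chi_m(\ell)\,\sigma^{4m+2}\,|g|\circ\pi. \tag{2.3}$$

Suppose that $u$ has zero trace on another face $F'$. The part of $F'$ where $\sigma>0$ is mapped by $\pi$ into $F\cap F'$, where $g$ has zero trace. Where $\sigma=0$, the form $\mathcal E_Fu$ vanishes by (2.3). So $\mathcal E_Fu$ also has zero trace on $F'$.

We claim that

$$\|\mathcal E_Fu\|\lesssim m^{-1}\|g\|_{L^2(F)}. \tag{2.4}$$

Assume first that $F$ is not a triangular face of the pyramid. Then $(\pi,\ell)$ are product or collapsed coordinates on the cell. The volume element is a constant times $\sigma^e\,dA\,d\ell$, with $e\in\{0,1,2\}$. Hence (2.4) follows from (2.2) and (2.3).

By symmetry, the remaining case is the face $\xi=0$ of the pyramid. Here $\ell=\xi$ and

$$\pi=(0,\,y\tau,\,1-\tau),\qquad \tau=(t-\xi)/\sigma .$$

The volume element is $t\sigma\,d\xi\,dy\,d\tau\le(\xi+\tau)\,d\xi\,dy\,d\tau$. The area element of $F$ is $\tau\,dy\,d\tau$. Therefore

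$$\|\mathcal E_Fu\|^2\lesssim m^{-2}\|g\|^2_{L^2(F)}+m^{-4}\iint|g|^2\,dy\,d\tau .$$

Lemma 2.1 with $\beta=1$ bounds the last integral by $Cm^2\|g\|^2_{L^2(F)}$. This proves (2.4).

Now number the faces $F_1,\dots,F_r$, where $r\le6$. Put $u_0=u$ and $u_i=u_{i-1}-\mathcal E_{F_i}u_{i-1}$, with $m$ replaced by $8^{i-1}m$ at step $i$. Then $u_i$ has zero trace on $F_1,\dots,F_i$. By Lemma 2.4 and (2.4),

$$\|\operatorname{tr}u_i\|_\partial\lesssim\|\operatorname{tr}u_{i-1}\|_\partial .$$

The form $w=u-u_r=\sum_i\mathcal E_{F_i}u_{i-1}$ has the required properties. ∎

## 3. The trace spaces $T_f$ and their stability

We split the traces of $\mathcal V^s$ on the union of all mesh faces into parts belonging to single entities. Each face is identified with a reference triangle or square through one adjacent cell. A different choice changes the norms below only by an absolute factor.

**Definition 3.1.** Let $s\le2$, and let $f$ be a vertex, edge or face of dimension at least $s$. The members of $T_f$ vanish on faces not containing $f$. On the other faces they are defined as follows.

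1. *Vertices* ($s=0$). $T_v$ is spanned by one function. It equals $\psi_k(\lambda_v)$ on triangles, and $\psi_k(x)\psi_k(y)$ on squares, with $v$ placed at $(1,1)$.
2. *Edges* ($s=0,1$). If $s=0$, let $\gamma$ be a polynomial of degree at most $k$ on $e$ that vanishes at both ends. If $s=1$, let it be a 1-form of degree at most $k-1$. On each face containing $e$, take the member of the face space of least $L^2$ norm that has trace $\gamma$ on $e$ and zero trace on the other edges. These data form $T_e$.
3. *Faces.* $T_F$ consists of the members of the face space with zero trace on $\partial F$.

All these data agree across edges. Every trace $g$ has a unique decomposition $g=\sum_fg_f$ with $g_f\in T_f$, found by matching first the vertices, then the edges, then the faces. On a face $F$, the components depend only on $g|_F$.

The next lemma says that this decomposition is stable uniformly in $k$. For scalar functions on triangles, a result of this kind is due to Ainsworth & Jiang (2019).

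**Lemma 3.2.** *On the boundary of each reference cell,*

$$\|g\|_\partial^2\lesssim\sum_f\|g_f\|_\partial^2\lesssim\|g\|_\partial^2,\qquad g\in T^s .$$

*Proof.* The first inequality holds because a cell has boundedly many entities. For the second we work on one face $F$, with $\|\cdot\|$ now denoting the norm of $L^2(F)$. The face component is the remainder, so only the vertex and edge components need bounds. In particular, there is nothing to prove for $s=2$.

*Vertices.* Two applications of the trace inequality give $|g(v)|\lesssim k^2\|g\|$. By (2.2), the vertex function has norm $\lesssim k^{-2}$ on either kind of face. So the vertex components are bounded, and for $s=0$ we may assume that $g$ vanishes at the vertices.

Let $\gamma$ be the trace of $g$ on an edge $e$. By minimality, it suffices to find one extension of $\gamma$ in the face space that has zero trace on the other edges and norm $\lesssim\|g\|$.

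*Edges of a square.* If $e=\{y=1\}$, take $\psi_k(y)\gamma$. Its norm is $\lesssim k^{-1}\|\gamma\|_{L^2(e)}\lesssim\|g\|$.

*Edges of a triangle.* Use collapsed coordinates $(x,t)\in[0,1]^2$, with $e=\{t=1\}$ and area element $t\,dx\,dt$. Then $P^k=\bigoplus_{i\le k}L_i(x)\,t^iP^{k-i}(t)$.

The orthonormal polynomial of degree $n$ for the weight $t^\beta$ has squared value $2n+\beta+1$ at $t=1$. Summing over $n$, we get

$$\min\Big\{\int_0^1t^{2i+1}q^2\,dt:\ q\in P^{k-i},\ q(1)=1\Big\}=\omega_i:=\frac1{(k-i+1)(k+i+2)} .$$

Let $q_i$ be the minimiser. Two consequences follow.

(a) If $u\in P^k$ has trace $\sum_i\hat\gamma_iL_i$ on $e$, then $\|u\|^2\ge\sum_i\omega_i\hat\gamma_i^2$.

(b) If $M_i$ are orthonormal on $(0,1)$ and $\deg M_i\le i$, then $\sum_ic_iM_i(x)t^iq_i(t)$ lies in $P^k$. Its squared norm is $\sum_i\omega_ic_i^2$.

*The case $s=1$.* Apply (a) to the component of $g$ parallel to $e$. Its trace has degree at most $k-1$. Replacing $k$ by $k-1$ increases $\omega_i$, for $i\le k-1$, by a factor of at most 4. So (b) gives a scalar extension $a\in P^{k-1}$ with $\|a\|\lesssim\|g\|$. The product of $a$ with the suitably normalised Whitney form of $e$ lies in $P_k^-\Lambda^1$ and is the required extension.

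*The case $s=0$.* Let $P_0^j$ be the polynomials of degree at most $j$ that vanish at $0$ and $1$. Choose orthonormal $M_2,\dots,M_k$ so that $M_2,\dots,M_j$ span $P^j_0$ for each $j$. Write $\gamma=\sum_ic_iM_i$. The extension in (b) vanishes on the other two edges.

The numbers $\omega_i$ increase with $i$, and $\omega_J\le2\omega_0$ for $J=\lceil k/2\rceil$. Summation by parts gives, with norms and distances in $L^2(0,1)$,

$$\sum_i\omega_ic_i^2\le2\omega_0\|\gamma\|^2+\sum_{j=J}^{k-1}(\omega_{j+1}-\omega_j)\operatorname{dist}(\gamma,P^j_0)^2,$$

$$\sum_i\omega_i\hat\gamma_i^2=\omega_0\|\gamma\|^2+\sum_{j=0}^{k-1}(\omega_{j+1}-\omega_j)\operatorname{dist}(\gamma,P^j)^2 .$$

By (a), it remains to show that $\operatorname{dist}(\gamma,P_0^j)\lesssim\operatorname{dist}(\gamma,P^j)$ for $j\ge J$.

Let $q\in P^j$ be the best approximation to $\gamma$. Since $\gamma$ vanishes at both ends, $|q(0)|$ and $|q(1)|$ are at most $(k+1)\|\gamma-q\|$. Also $\|\psi_j\|\lesssim1/j\lesssim1/k$. Hence

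$$q-q(1)\psi_j(x)-q(0)\psi_j(1-x)$$

lies in $P_0^j$ and is within $C\|\gamma-q\|$ of $\gamma$. ∎

## 4. The approximation spaces $X^s$ on a cell

From now on, implied constants may depend on $\kappa$.

### 4.1 A first order element on the tetrahedron

A simple example shows the mechanism.

**Example 4.1.** Take $s=0$, $k=1$ and a unit weight on a tetrahedron of volume one. Then $\int\lambda_i\lambda_j=1/20$ for $i\ne j$. Put

$$r=1-4\min_i\lambda_i,\qquad w=1-r^{9/2}.$$

The function $w$ is a bubble, and the set $\{r\le c\}$ has volume $c^3$. Using this and symmetry, we find $\int\lambda_iw=3/20$ and $\int w^2=9/20$. The five functions $w$ and $\lambda_i-w/3$ are therefore mutually orthogonal. They give an orthogonal geometric basis on every affine tetrahedral mesh.

### 4.2 Prescribing the mass matrix of the boundary functions

Let $U\subset Y$ be finite-dimensional spaces of forms on a cell, with the same trace space $T$. Fix a basis of $T$, so that bilinear forms on $T$ become matrices. Inequalities between matrices are meant in the sense of quadratic forms.

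**Lemma 4.2.** *Let $D$ be symmetric and positive definite, with $2S_Y\le D\le\frac12S_U$. There is a linear map $G:T\to Y$ such that*

$$\operatorname{tr}Gg=g,\qquad\langle Gg,u\rangle=D(g,\operatorname{tr}u)\quad(u\in U),\qquad\|Gg\|_\alpha^2\le\tfrac34D(g,g). \tag{4.1}$$

*Proof.* Put $A=E_U-E_Y$, $\Sigma=S_U-S_Y$ and $\Delta=D-S_Y$. The values of $A$ are bubbles in $Y$, so they are orthogonal to the values of $E_Y$. Consequently the Gram matrix of $A$ is $\Sigma$. The hypotheses give $\Sigma\ge2\Delta\ge D>0$. Define

$$G=E_Y+A\,\Sigma^{-1}\Delta .$$

Then $\operatorname{tr}Gg=g$. The values of $E_U$ and $E_Y$, and hence those of $G$, are orthogonal to the bubbles in $U$. Moreover,

$$\langle Gg,E_Ug'\rangle=(S_Y+\Delta)(g,g')=D(g,g').$$

This proves the second identity. Finally, the Gram matrix of $G$ is

$$S_Y+\Delta\Sigma^{-1}\Delta\le S_Y+\tfrac12\Delta=D-\tfrac12\Delta\le\tfrac34D .\qquad∎$$

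The Gram matrix of $G$ falls short of $D$. We make up the deficit with bubbles orthogonal to everything used so far, as in the dilation of a contraction.

**Lemma 4.3.** *In the setting of Lemma 4.2, let $Z$ be a space of bubbles orthogonal to $U+GT$, with $\dim Z\ge\dim T$. Choose a linear map $J:T\to Z$ with*

$$\langle Jg,Jg'\rangle=D(g,g')-\langle Gg,Gg'\rangle,$$

*and set $L=G+J$. Then $X=U+LT$ is a direct sum, $\operatorname{tr}Lg=g$, and*

$$\langle Lg,u\rangle=D(g,\operatorname{tr}u)\qquad\text{for all }u\in X. \tag{4.2}$$

*Proof.* The prescribed Gram matrix of $J$ is at least $D/4$. So $J$ exists and is injective. For $u\in U$, (4.2) is part of (4.1). For $u=Lg'$, it follows from the choice of $J$. If $Lg\in U$, taking the inner product with $Jg$ gives $Jg=0$, so $g=0$. ∎

By (4.2), the space $LT$ is orthogonal to all bubbles in $X$, and its mass matrix is exactly $D$.

### 4.3 Construction of the complex

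Fix a cell $K$. Pull its inner products back to the reference cell and divide them by $a_{K,s}$, so that $\|u\|^2\le\|u\|_\alpha^2\le\kappa\|u\|^2$. We construct $X^0$, $X^1$ and $X^2$ in turn, starting from $X^{-1}=0$.

Suppose that $X^{s-1}\subset\mathcal M_m^{s-1}$ has been constructed, with $k\le m\lesssim k$ and $\operatorname{tr}X^{s-1}=T^{s-1}$. For $s=0$ take $m=k$.

**Step 1: the space to be enriched.** Put $U=V^s+dX^{s-1}$. By Lemma 2.3, $U\subset\mathcal M_m^s$. Since $d$ commutes with the trace, $\operatorname{tr}U=T^s$.

**Step 2: the target matrix.** Define

$$D(g,g')=c\,m^{-2}\sum_f(g_f,g'_f)_{L^2(\partial\hat K)}. \tag{4.3}$$

By Lemmas 2.4 and 3.2, $D\le\frac12S_U$ for a sufficiently small absolute constant $c>0$.

**Step 3: the larger space.** For an integer $M\ge m$, put

$$Y=\{u\in\mathcal M^s_{C_0M}:\operatorname{tr}u\in T^s\}.$$

Every $g\in T^s$ is the trace of a member of $\mathcal M^s_M$. Lemma 2.5, applied at degree $M$, and Lemma 3.2 therefore give

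$$S_Y(g,g)\lesssim M^{-2}\|g\|_\partial^2\lesssim(m/M)^2D(g,g).$$

Thus $2S_Y\le D$ when $M$ is a large multiple of $m$, the factor depending only on $\kappa$. Lemma 4.2 now provides $G$.

**Step 4: the remaining bubbles.** Let $b$ be the product of the affine functions defining the faces of $\hat K$. Let $\vartheta_0=1$, $\vartheta_1=d\xi$ and $\vartheta_2=d\xi\wedge d\eta$. Consider the bubbles

$$z=b^2p\,\vartheta_s,\qquad p\in P^n .$$

One component of $dz$ is $\pm\partial_\zeta(b^2p)$. So the Friedrichs inequality gives

$$\|z\|\lesssim\|dz\|. \tag{4.4}$$

Let $Z$ consist of those $z$ for which

$$z\perp U+GT^s\ \text{ in }\langle\cdot,\cdot\rangle,\qquad dz\perp V^{s+1}+dGT^s\ \text{ in unweighted }L^2. \tag{4.5}$$

These are $O(m^3)$ linear conditions, whereas $\dim P^n\ge n^3/6$. Hence $\dim Z\ge\dim T^s$ for some $n\lesssim m$.

**Step 5.** Let $J_s$ and $L_s=G+J_s$ be given by Lemma 4.3, and set $X^s=U\oplus L_sT^s$.

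Then $\operatorname{tr}X^s=T^s$ and $X^s\subset\mathcal M^s_{m'}$ with $m'\lesssim m$, so the induction continues. After three rounds we put $X^3=V^3+dX^2$.

To describe the result, fix linear maps $R_s:T^s\to V^s$ with $\operatorname{tr}R_sg=g$, depending only on $k$ and the reference cell. Define the spaces of bubbles

$$W^s=(L_s-R_s)T^s\quad(s=0,1,2),\qquad W^{-1}=W^3=0 .$$

**Lemma 4.4.** *The map $d$ is injective on $W^s$, and*

$$X^s=V^s\oplus W^s\oplus dW^{s-1},\qquad\dim W^s=\dim T^s .$$

*Moreover, $X^s\subset\mathcal M^s_{Nk}$ with $N$ depending only on $\kappa$.*

*Proof.* Let $w=(L_s-R_s)g$. Then $dw-dJ_sg\in V^{s+1}+dGT^s$. By (4.5),

$$(dw+v,\,dJ_sg)_{L^2}=\|dJ_sg\|^2\qquad\text{for all }v\in V^{s+1}. \tag{4.6}$$

The right-hand side is positive for $g\ne0$, by (4.4). Hence $d$ is injective on $W^s$, $\dim W^s=\dim T^s$, and $dW^s\cap V^{s+1}=0$.

By induction, the space in Step 1 is $V^s\oplus dW^{s-1}$. Lemma 4.3 then gives the stated decomposition. The degree bound was established during the construction. ∎

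The forms in $dW^{s-1}$ are bubbles too, because $d$ commutes with the trace.

## 5. The orthonormal basis

Let $\mathcal X^s$ consist of the forms on $\Omega$ with matching traces whose pullback from each cell lies in the space $X^s$ constructed for that cell.

**Theorem 5.1.** *The spaces $\mathcal X^s$ satisfy **P1**, **P2** and **P4**, with or without homogeneous boundary conditions.*

*Proof.* Property **P1** follows from Lemma 4.4. That lemma also shows that exactly $\dim T^s+\dim T^{s-1}\lesssim k^2$ bubbles are added per cell. Inequality (1.2) follows from $X^s\subset\mathcal M^s_{Nk}$, Lemma 2.4 and (1.1).

For $s=3$ all forms are bubbles, and **P2** is immediate. Let $s\le2$. Given a global trace $g$, define $\mathcal Lg\in\mathcal X^s$ by applying, on each cell $K$, that cell's map $L_s$ to $g|_{\partial K}$.

If $g\in T_f$, then $\mathcal Lg$ vanishes on the cells not containing $f$, since $g$ is zero on their boundaries. Write $\mathcal B_K$ for the bubbles of $\mathcal X^s$ in $K$. Every $u\in\mathcal X^s$ differs from $\mathcal L(\operatorname{tr}u)$ by a sum of bubbles. Therefore

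$$\mathcal X^s=\bigoplus_f\mathcal LT_f\ \oplus\ \bigoplus_K\mathcal B_K. \tag{5.1}$$

Let $D_K$ be the form (4.3) on $K$. Identity (4.2) gives

$$\langle\mathcal Lg,u\rangle=\sum_Ka_{K,s}\,D_K(g,\operatorname{tr}u),\qquad u\in\mathcal X^s .$$

The sum vanishes if $u$ is a bubble. It also vanishes if $g\in T_f$ and $\operatorname{tr}u\in T_{f'}$ with $f\ne f'$, because each $D_K$ is block diagonal. Bubbles in different cells are orthogonal. So all summands in (5.1) are mutually orthogonal.

Choose an orthonormal basis in each summand. Their union is orthonormal, and it is geometric by Definition 3.1. For homogeneous boundary conditions, omit the summands belonging to entities in $\partial\Omega$. ∎

The construction uses only linear algebra on single cells, followed by the orthonormalisation of one block per entity.

**Remark 5.2.** The estimates of Sections 2 and 3 serve only to make the constants independent of $k$. On any polytope, polynomial bubbles are dense in $L^2$, so $S_Y\to0$ as more of them are included in $Y$. Any sufficiently small positive definite block-diagonal $D$ is then admissible in Lemma 4.2. Hence **P1** and **P2** can be achieved, with the cohomology unchanged, for any conforming finite element de Rham complex that has geometric bases. This includes the original pyramidal spaces of Nigam & Phillips (2012a).

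## 6. Interpolation and exact sequence property

By Lemma 4.4,

$$\mathcal X^s=\mathcal V^s\oplus\mathcal N^s,\qquad\mathcal N^s=\bigoplus_K\big(W^s\oplus dW^{s-1}\big).$$

**Theorem 6.1.** *The spaces $\mathcal X^s$ form a complex, and the inclusion $\mathcal V\subset\mathcal X$ induces an isomorphism in cohomology. In particular, the sequence on each cell is exact.*

*Proof.* On each cell, $d$ maps $W^s$ bijectively onto $dW^s$. So $\mathcal N$ is a complex with zero cohomology, and $\mathcal X$ is the direct sum of the complexes $\mathcal V$ and $\mathcal N$. The last assertion follows from (S1). ∎

**Theorem 6.2.** *There are projections $\mathcal P^s$ from $L^2$ onto $\mathcal N^s$ that act cell by cell, commute with $d$ and vanish on $\mathcal V^s$. Their norms with respect to $\|\cdot\|_\alpha$ are bounded in terms of $k$ and $\kappa$ only. If $\Pi^s$ are commuting projections onto $\mathcal V^s$, then*

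$$\widetilde\Pi^s=\mathcal P^s+\Pi^s(I-\mathcal P^s)$$

*are commuting projections onto $\mathcal X^s$.*

*Proof.* Work on the reference cell. For an $(s+1)$-form $u$, let $g\in T^s$ be such that $dJ_sg$ is the unweighted $L^2$ projection of $u$ onto $dJ_sT^s$. Define

$$Hu=(L_s-R_s)g\in W^s .$$

By (4.5), $H$ vanishes on $V^{s+1}$ and $Hdw=w$ for $w\in W^s$.

In the following bounds, constants may depend on $k$. We have

$$\|Hu\|\lesssim D(g,g)^{1/2}\lesssim\|J_sg\|\lesssim\|dJ_sg\|\le\|u\| .$$

By Lemma 2.4, $dH$ is bounded in $L^2$ as well. Because of the factor $b^2$, all components of $dJ_sg$ vanish on the boundary. We may therefore integrate by parts in $(du,dJ_sg)_{L^2}$ and apply the Markov inequality. This shows that $Hd$ also extends to a bounded operator on $L^2$.

Put $P=dH+Hd$. It commutes with $d$, vanishes on $V^s$, and takes values in $W^s\oplus dW^{s-1}$. It is the identity on $dW^{s-1}$, and for $w\in W^s$ we have $Pw-w=dHw\in dW^{s-1}$. Thus $(P-I)^2=0$ on $W^s\oplus dW^{s-1}$. It follows that $2P-P^2$ is a projection onto this space with all the required properties. Transfer it to each cell using (1.1), and call the result $\mathcal P^s$.

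Finally, $\widetilde\Pi^s$ commutes with $d$, takes values in $\mathcal X^s$, and is the identity on both $\mathcal V^s$ and $\mathcal N^s$. ∎

This proves **P3** and completes the proof of Theorem 1.2.

For fixed $k$, if the $\Pi^s$ are bounded in $L^2$ uniformly in the mesh size, then so are the $\widetilde\Pi^s$. The theory of stability and eigenvalue convergence in Arnold, Falk & Winther (2010) therefore applies to $\mathcal X$ whenever it applies to $\mathcal V$ in this way. On tetrahedral meshes one may take the projections of Christiansen & Winther (2008).

## 7. Approximation and explicit time stepping

### 7.1 Local projections and coderivatives

Let $\{\varphi_i^s\}$ be the orthonormal basis of $\mathcal X^s$. Let $\omega_K$ be the union of the cells that meet $K$.

**Corollary 7.1.** *Let $Q$ be the orthogonal projection onto $\mathcal X^s$, and let $\delta_h:\mathcal X^{s+1}\to\mathcal X^s$ be the adjoint of $d$. The restrictions of $Qu$ and $\delta_hu$ to $K$ depend only on $u|_{\omega_K}$. Moreover,*

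$$\|u-Qu\|_{\alpha,K}\le2\min_{v\in\mathcal X^s}\|u-v\|_{\alpha,\omega_K}.$$

*Proof.* We have

$$Qu=\sum_i\langle u,\varphi_i^s\rangle\varphi_i^s,\qquad \delta_hu=\sum_i\langle u,d\varphi_i^s\rangle\varphi^s_i .$$

Only basis functions assigned to entities of $K$ contribute on $K$, and they are supported in $\omega_K$. Bessel's inequality gives $\|Qu\|_{\alpha,K}\le\|u\|_{\alpha,\omega_K}$. Apply this to $u-v$. ∎

So the local coderivatives sought by Lee & Winther (2018) are available at every order, with exact inner products. For $s=2$, each basis function is supported in at most two cells. The flux in the mixed method for diffusion can then be eliminated exactly, leaving a system that couples only cells with a common face.

### 7.2 Maxwell's equations

Take $\alpha^1=\varepsilon$ and $\alpha^2=\mu^{-1}$, and impose perfectly conducting boundary conditions on all spaces. Then $h_{K,1}$ is comparable to the time a wave takes to cross $K$. The Galerkin method for the electric field and the magnetic induction, with current $\mathcal J$, reads

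$$\langle E_h',\varphi\rangle-\langle B_h,\operatorname{curl}\varphi\rangle=-(\mathcal J,\varphi)\quad(\varphi\in\mathcal X^1),\qquad B_h'+\operatorname{curl}E_h=0, \tag{7.1}$$

where $E_h\in\mathcal X^1$ and $B_h\in\mathcal X^2$.

Let $\mathsf e,\mathsf b$ be the coefficient vectors and $\mathsf j$ the load vector. Let $\mathsf C$ be the sparse matrix with entries $\langle\operatorname{curl}\varphi^1_j,\varphi^2_i\rangle$. The leapfrog scheme for (7.1) is

$$\mathsf b^{n+1/2}=\mathsf b^{n-1/2}-\tau\,\mathsf C\mathsf e^n,\qquad\mathsf e^{n+1}=\mathsf e^n+\tau\,(\mathsf C^T\mathsf b^{n+1/2}-\mathsf j^{n+1/2}). \tag{7.2}$$

No linear system has to be solved, and $\operatorname{div}B_h$ is conserved exactly.

**Theorem 7.2.** *There is a constant $c>0$, depending only on $\kappa$, such that (7.2) is stable whenever*

$$\tau\le c\,k^{-2}\min_Kh_{K,1}.$$

*If $(E,B)$ is a solution that is $C^1$ in time with values in $L^2$, then for every $C^1$ curve $v$ in $\mathcal V^1$ the solution of (7.1) satisfies*

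$$\begin{aligned}\|(E-E_h,B-B_h)(t)\|_\alpha\le{}&\|(E_h-v,B_h-QB)(0)\|_\alpha+\|(E-v)(t)\|_\alpha+\min_{w\in\mathcal V^2}\|B(t)-w\|_\alpha\\&+\int_0^t\big(\|(E-v)'\|_\alpha+\|\operatorname{curl}(E-v)\|_\alpha\big)\,dt' .\end{aligned}$$

*Proof.* By orthonormality and (1.2), $\|\mathsf C\|_2\le Ck^2/\min_Kh_{K,1}$. Leapfrog is stable when $\tau\|\mathsf C\|_2\le1$, which proves the first claim.

For the second, put $e=E_h-v$ and $\beta=B_h-QB$. Since $\operatorname{curl}\mathcal X^1\subset\mathcal X^2$,

$$\langle e',\varphi\rangle-\langle\beta,\operatorname{curl}\varphi\rangle=\langle(E-v)',\varphi\rangle,\qquad\beta'+\operatorname{curl}e=Q\operatorname{curl}(E-v).$$

Test the first equation with $e$ and the second with $\beta$, add, and integrate in time. The triangle inequality and the inclusion $\mathcal V^2\subset\mathcal X^2$ finish the proof. ∎

The error is thus bounded by approximation errors of the standard spaces, with no factor depending on $h$ or $k$.

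The power $k^{-2}$ in the time step is optimal. For $k\ge2$, consider on the cube the bubble

$$v=q(\xi)\,\eta(1-\eta)\,d\zeta\in V^1,\qquad q=\xi(1-\xi)\chi_{\lfloor k/2\rfloor}(\xi).$$

By (2.2), $\|q\|\lesssim k^{-3}$. Since $q'(0)=1$, the trace inequality gives $\|q'\|\ge1/k$. Hence $\|dv\|\gtrsim k^2\|v\|$, and no Galerkin space containing $\mathcal V^1$ permits a larger order of time step.

## 8. Conclusion

On every shape-regular hybrid mesh, the standard de Rham complex of order $k$ is contained in a conforming complex with an orthonormal geometric basis. The face traces and the cohomology are unchanged. The added functions are an $O(1/k)$ fraction of each local space, and the time step restriction has the same order as before. Conformity, exact Galerkin orthogonality and fully explicit time stepping can therefore be had together at every order.

The result has three limitations. The constants $N$ and $C$ given by the proof are very large, and we have not tried to optimise them; Lemma 4.2 reduces the search for smaller values to a matrix inequality on one cell. The basis is not nodal, and it depends on the shape of each cell and on its coefficients. Finally, the bound for the commuting projections in Theorem 6.2 depends on $k$, although the constants in Theorems 1.2 and 7.2 do not.
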